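# The KMS bundles of the Jiang–Su algebra: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Elliott and Sato proved that every proper simplex bundle whose fibre over $0$ is a point is the KMS bundle of a periodic flow on the Jiang–Su algebra. Their proof requires an existence theorem and a classification theorem for a new class of non-simple C\*-algebras. We replace both by one explicit homomorphism. We also shorten the ordered-group argument and remove the use of Rokhlin-type theorems.

## 1. Introduction

A *proper simplex bundle* $(S,\pi)$ is a second countable locally compact Hausdorff space $S$ with a proper continuous map $\pi:S\to\mathbb R$ such that:

- each fibre $S_\beta=\pi^{-1}(\beta)$ is a Choquet simplex, possibly empty;
- the space $\mathcal A$ of continuous, fibrewise affine functions $S\to\mathbb R$ separates points.

An isomorphism of bundles is a fibrewise affine homeomorphism over $\mathbb R$. The *KMS bundle* of a flow on a unital separable C\*-algebra is the set of pairs $(\omega,\beta)$ with $\omega$ a $\beta$-KMS state. It carries the product of the weak\* topology and that of $\mathbb R$. A $0$-KMS state is an invariant tracial state. We write $\mathcal Z$ for the Jiang–Su algebra.

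**Theorem** (Elliott–Sato [ES]). *Let $(S,\pi)$ be a proper simplex bundle such that $S_0$ is a single point. Then $\mathcal Z$ has a $2\pi$-periodic flow whose KMS bundle is isomorphic to $(S,\pi)$. So does every unital separable C\*-algebra $X\cong X\otimes\mathcal Z$ with a unique tracial state.*

### Earlier work

Bratteli, Elliott, Herman and Kishimoto [BEH, BEK] introduced the method of encoding a bundle in an ordered group with an automorphism and taking the dual flow on a corner of a crossed product. Thomsen [Th] and Elliott–Thomsen [ET] combined it with classification to obtain flows on prescribed simple AF algebras.

Elliott, Sato and Thomsen [EST] proved the theorem for compact $S$, using the general existence and classification theorems for simple C\*-algebras. Neagu [N] treated compact bundles on finite classifiable algebras of real rank zero, and proper bundles on UCT Kirchberg algebras.

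The only previous proof of the full theorem known to me is that of [ES]. It constructs non-simple "rationally AF" algebras with prescribed $K_0$ by a long inductive perturbation argument. It then classifies them by a non-unital version of Winter's localization technique, in order to lift an automorphism of $K_0$. Finally it controls the crossed product by Rokhlin-type theorems.

### What is new

The statement is not new. The proof is simpler in three ways.

1. **Rationally AF algebras are neither constructed nor classified.** We glue two AF algebras along an interval. The result $R$ has the right $K$-theory but too many traces and ideals. One homomorphism $\Psi:R\to R\otimes\mathcal Z$, given by formula (3), both induces the required map on $K_0$ and eliminates the unwanted traces and ideals. The automorphism we need is the shift on the associated stationary inductive limit.
2. **No Rokhlin-type theorem is used.** Simplicity and uniqueness of the trace follow from one computation with matrix units. We never need $\mathcal Z$-stability of the crossed product.
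3. **Non-compactness needs no separate treatment.** We order the group by exponential lower bounds. Interpolation then follows from a partition of unity, and the relevant states are identified by a one-line estimate.

We use no result of [ES] and no earlier result about realizing bundles. The only deep input is the abstract characterization of $\mathcal Z$. It is used once, at the end, for the same purpose as in [EST] and [ES].

Several ideas are borrowed. Groups of the form $\mathbb Z[x^{\pm1}]\oplus V$ appear in [EST] for compact $S$. An algebra of the form $R$, and paths to a tensor flip, occur inside the construction of [ES, §4]. The map $\Psi$ is inspired by the trace-collapsing endomorphisms of Rørdam and Winter [RW]. The shift on $\mathcal Z^{\otimes\infty}$ is a familiar source of outerness; see [Sa].

## 2. Standard facts

C\*-algebras other than multiplier algebras are separable. Ideals are closed and two-sided. Paths of homomorphisms are point-norm continuous. We write $T(A)$ for the cone of densely defined lower semicontinuous traces on $A$, and $\mathrm{tr}$ for a unique tracial state.

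**(F1) Convexity** [Al]. Let $K$ be a non-empty Choquet simplex. Then $\mathrm{Aff}(K)$ has Riesz interpolation. A subspace that contains the constants and separates points is dense. Every unital contractive functional on $\mathrm{Aff}(K)$ is evaluation at a point of $K$.

**(F2) AF algebras** [El, EHS, Bl2]. Every countable dimension group (a directed, unperforated ordered group with interpolation) is $K_0$ of a stable AF algebra. Each positive element is then the class of a projection in the algebra. Order isomorphisms between these groups lift to isomorphisms of the stable algebras. For an AF algebra $F$, ideals correspond bijectively to order ideals of $K_0(F)$, and $T(F)$ to positive homomorphisms $K_0(F)\to\mathbb R$.

**(F3) Traces and ideals.** Traces pull back along homomorphisms and commute with integrals of continuous positive functions on $[0,1]$. A compatible sequence of traces on an inductive system extends uniquely to the limit [ERS, §3]. If $\tau\in T(A)$ and $\nu$ is a tracial state on a unital nuclear algebra $M$, then $\tau\otimes\nu:=\tau\circ(\mathrm{id}\otimes\nu)$ lies in $T(A\otimes M)$. If $M$ is also simple and monotracial, then every trace on $A\otimes M$ is $\tau\otimes\mathrm{tr}$ for a unique $\tau$, and every ideal is $J\otimes M$ for a unique ideal $J$ of $A$.

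**(F4) The Jiang–Su algebra.** The algebra $\mathcal Z$ is unital, simple, nuclear, $\mathcal Z$-stable and monotracial, satisfies the UCT, and has $(K_0,[1],K_1)\cong(\mathbb Z,1,0)$ [JS]. These properties characterize it ([MS, Corollary 6.2], together with [Ro, TWW]).

Put $U_0=M_{2^\infty}$ and $U_1=M_{3^\infty}$, regarded as subalgebras of $U=U_0\otimes U_1$. The algebra
$$Y=\{y\in C([0,1],U): y(0)\in U_0,\ y(1)\in U_1\}$$
has $(K_0,[1],K_1)\cong(\mathbb Z,1,0)$ and embeds unitally in $\mathcal Z$ [RW, Proposition 3.3]. We fix such an inclusion. Like every tracial state of $Y$, the restriction of $\mathrm{tr}$ has the form $y\mapsto\int\mathrm{tr}(y(t))\,d\mu(t)$ for a probability measure $\mu$ on $[0,1]$.

**(F5) Dual flows** ([ET, Lemma 4.1]; see also [Th, Lemma 3.1]). Let $C=A\rtimes_\alpha\mathbb Z$, with $uau^*=\alpha(a)$ and canonical expectation $E:C\to A$. Let $p\in A$ be a projection that is full in $C$. Let $\theta$ be the restriction to $pCp$ of the flow $au^k\mapsto e^{ikt}au^k$. Then $\rho\mapsto\rho\circ E|_{pCp}$ is an affine bijection from
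$$\{\rho\in T(A):\rho\circ\alpha=e^{-\beta}\rho,\ \rho(p)=1\}$$
onto the set of $\beta$-KMS states of $\theta$.

We also use the six-term and Pimsner–Voiculescu sequences, the Künneth theorem, and the usual permanence properties of nuclearity and the UCT [Bl2]. The next observation goes back to Blackadar [Bl1].

**Lemma 1.** *Let $\varphi_0,\varphi_1:F\to F'$ be homomorphisms of AF algebras that agree on $K_0$. They are joined by a path $(\varphi_t)$ in which $\varphi_t$ is unitarily equivalent to $\varphi_0$ for $t<1$.*

*Proof.* Let $0=E_0\subset E_1\subset\cdots$ be finite-dimensional subalgebras with dense union in $F$. Choose unitaries $v_n$ in the unitization of $F'$, with $v_0=1$, such that $\mathrm{Ad}\,v_n\circ\varphi_0=\varphi_1$ on $E_n$. Then $v_{n+1}v_n^*$ lies in the relative commutant of $\varphi_1(E_n)$, which is AF and so has connected unitary group. Hence $v_n$ can be joined to $v_{n+1}$ through unitaries that conjugate $\varphi_0$ to $\varphi_1$ on $E_n$. Concatenate these paths over $[0,1)$. ∎

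## 3. The ordered groups

Fix $(S,\pi)$ as in the theorem. Since $\pi$ is proper, it is a closed map. So a strict inequality between continuous functions that holds on $S_\beta$ also holds over a neighbourhood of $\beta$. This includes the case $S_\beta=\emptyset$.

Put $w=x+x^{-1}\in\mathbb Z[x^{\pm1}]$ and $\hat w=e^{-\pi}+e^{\pi}\in\mathcal A$, so that $\hat w\ge2$. Let $\mathcal V$ consist of those $v\in\mathcal A$ that vanish over a neighbourhood of $0$ and satisfy $|v|\le\hat w^n$ for some $n$. It is a module over the countable ring $\mathbb Q[x^{\pm1},(1-x)^{-1}]$, where $x$ acts as multiplication by the function $e^{-\pi}$.

For $g=\xi+v$ in the direct sum $\mathbb Q[x^{\pm1}]\oplus\mathcal V$, put $\hat g=\xi(e^{-\pi})+v\in\mathcal A$. Define
$$g>0\iff \hat g\ge\hat w^{-n}\text{ on }S\text{ for some }n\in\mathbb N,$$
and let $g\ge0$ mean $g>0$ or $g=0$. This is a partial order, preserved by $x^{\pm1}$ and by positive rational scalars. Subgroups carry the induced order. The growth condition gives
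$$\text{if }g>0\text{ and }h\text{ is arbitrary, then }h<w^ng\text{ for large }n.\tag{1}$$

Put $\Lambda_0=\mathbb Z[\frac12]$ and $\Lambda_1=\mathbb Z[\frac13]$.

**Lemma 2.** *There is a countable submodule $V\subset\mathcal V$ that separates the points of each fibre and for which $G_i=\Lambda_i[x^{\pm1}]\oplus V$ is a dimension group for $i=0,1$.*

*Proof.* Suppose $g_1,g_2<h_1,h_2$ in $\mathbb Q[x^{\pm1}]\oplus\mathcal V$, and fix $i$. We first find $c\in\Lambda_i$ and $v\in\mathcal V$ with $g_j<c+v<h_k$ for all $j,k$.

Choose $\delta=\hat w^{-n}$ with $\hat h_k-\hat g_j\ge4\delta$. By (F1), for each $\beta$ there is $f_\beta\in\mathcal A$ such that, on $S_\beta$,
$$\hat g_j+\delta<f_\beta<\hat h_k-\delta\qquad(j,k=1,2).$$
Since $S_0$ is a point, we can take $f_0$ to be a constant $c\in\Lambda_i$. The inequalities persist over an open neighbourhood $O_\beta$ of $\beta$, and we arrange that $0\notin O_\beta$ for $\beta\ne0$.

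Take a locally finite partition of unity $(\chi_\beta)$ on $\mathbb R$ with $\operatorname{supp}\chi_\beta\subset O_\beta$. Then $f=\sum_\beta(\chi_\beta\circ\pi)f_\beta$ satisfies the same inequalities on all of $S$, and equals $c$ over a neighbourhood of $0$. The inequalities also bound $|f|$ by a power of $\hat w$. So $v=f-c$ lies in $\mathcal V$ and is as required.

Two distinct points of one fibre lie over some $\beta\neq0$. They are separated by an element of $\mathcal V$: multiply a separating function in $\mathcal A$ by a compactly supported cutoff $\chi\circ\pi$. The space of such pairs is second countable, so some countable submodule $V_1$ separates them all.

Given $V_n$, choose an element $v$ as above for each $i$ and each of the countably many quadruples $g_1,g_2<h_1,h_2$ in $\mathbb Q[x^{\pm1}]\oplus V_n$. Let $V_{n+1}$ be the submodule generated by these elements and $V_n$. Put $V=\bigcup_nV_n$.

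Then $G_i$ has interpolation, the case where some $g_j=h_k$ being trivial. It is clearly unperforated, and it is directed by (1). ∎

Put
$$G=G_0+G_1=\mathbb Z[\tfrac16][x^{\pm1}]\oplus V,\qquad H=G_0\cap G_1=\mathbb Z[x^{\pm1}]\oplus V.$$

**Lemma 3.**

(a) *The map $1-x$ is injective on $H$. Its cokernel is infinite cyclic, generated by the class of $1$.*

(b) *The only order ideals $K\subset G$ with $xK=K$ are $0$ and $G$.*

(c) *The positive homomorphisms $\phi:G\to\mathbb R$ with $\phi(1)=1$ and $\phi(xg)=e^{-\beta}\phi(g)$ for all $g$ are exactly the maps $g\mapsto\hat g(s)$ with $s\in S_\beta$. The point $s$ is unique.*

*Proof.* Part (a) holds because $1-x$ is bijective on $V$.

For (b), if $K\ne0$ then $K$ contains some $g>0$, hence every $w^ng$. By (1), $K=G$.

For (c), evaluations clearly have the stated properties. Conversely, extend a given $\phi$ to a positive $\mathbb Q$-linear map on $\mathbb QG=\mathbb Q[x^{\pm1}]\oplus V$. We claim that
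$$\hat g>0\text{ on }S_\beta\quad\Longrightarrow\quad\phi(g)\ge0 .$$
Choose $\varepsilon>0$ such that $\hat g>0$ wherever $|\pi-\beta|<\varepsilon$. The function $t\mapsto\cosh(t-\beta)/\cosh\varepsilon$ is a positive combination of $e^{-t}$ and $e^t$. Increasing its two coefficients slightly, we obtain $\eta=ax+bx^{-1}$, with positive rational $a,b$, such that $\eta(e^{-\beta})<1$ and $\hat\eta\ge1$ wherever $|\pi-\beta|\ge\varepsilon$.

Fix $m$ with $\hat w^m\ge|\hat g|+1$. The function $\hat g+\hat w^m\hat\eta^n$ is at least $1$ where $|\pi-\beta|\ge\varepsilon$, and at least $(2\sqrt{ab})^n$ elsewhere. Thus $g+w^m\eta^n>0$, and
$$\phi(g)\ge-w(e^{-\beta})^m\,\eta(e^{-\beta})^n\longrightarrow0\qquad(n\to\infty).$$
This proves the claim.

Applying the claim to $g=-1$ shows that $S_\beta\ne\emptyset$. Applying it to $q\pm g$ for rational $q$ gives $|\phi(g)|\le\max_{S_\beta}|\hat g|$. By (F1), the restrictions $\hat g|_{S_\beta}$ with $g\in\mathbb QG$ are dense in $\mathrm{Aff}(S_\beta)$. So $\phi$ induces a unital contractive functional on $\mathrm{Aff}(S_\beta)$, which is evaluation at a unique point. ∎

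## 4. The homomorphism $\Psi$

Let $F_i$ be a stable AF algebra with $K_0(F_i)=G_i$, and let $U_i'$ be a copy of $U_i$. Both $F_0\otimes U_1'$ and $F_1\otimes U_0'$ have ordered $K_0$-group $G$. By (F2) we may identify them:
$$F=F_0\otimes U_1'=F_1\otimes U_0',$$
in such a way that $F_i\subset F$ induces $G_i\subset G$. We assume no compatibility between the two factorizations.

Lift multiplication by $x$ to an automorphism of $F_i$ and tensor with the identity. This gives $\gamma_i\in\mathrm{Aut}(F)$, inducing $x$ on $G$, with $\gamma_i(F_i)=F_i$. By Lemma 1, $\gamma_0$ and $\gamma_1$ are joined by a path $(\gamma_t)$ of automorphisms of $F$.

Define
$$R=\{f\in C([0,1],F):f(0)\in F_0,\ f(1)\in F_1\}.$$
This is an extension of $F_0\oplus F_1$ by the suspension of $F$, so it is nuclear and satisfies the UCT. Its six-term sequence is
$$0\to K_0(R)\to G_0\oplus G_1\xrightarrow{\,(g,h)\mapsto g-h\,}G\to K_1(R)\to0 .$$
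Hence $K_1(R)=0$, and evaluation at any point of $[0,1]$ identifies $K_0(R)$ with $H$.

Choose projections of class $1$ in $F_0$ and $F_1$. By Lemma 1 they are homotopic in $F$. This gives a projection $p\in R$ of class $1\in H$.

The next lemma is the key step. We view elements of $R\otimes U$ as functions $[0,1]\to F\otimes U$ whose value at the endpoint $i$ lies in $F_i\otimes U$. The subalgebras $R\otimes U_0$ and $R\otimes U_1$ have the analogous descriptions.

**Lemma 4.** *There is a homomorphism $\Phi:F\to R\otimes U$ with $\Phi(F_i)\subset R\otimes U_i$ for $i=0,1$. Its evaluations $\Phi_r:F\to F\otimes U$ are non-degenerate, and $\Phi_{1/2}(a)=a\otimes1$.*

*Proof.* By Lemma 1, the two maps $U_i'\to U_i'\otimes U_i$ given by $y\mapsto y\otimes1$ and $y\mapsto1\otimes y$ are homotopic through unital homomorphisms.

Tensor the homotopy for $i=1$ with $\mathrm{id}_{F_0}$. We get a path $\Phi_r:F\to F\otimes U_1$, for $0\le r\le\frac12$, with
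$$\Phi_{1/2}(a)=a\otimes1\ \ (a\in F),\qquad\Phi_0(F)\subset F_0\otimes U_1,\qquad\Phi_r(a)=a\otimes1\ \ (a\in F_0).$$
Tensor the homotopy for $i=0$ with $\mathrm{id}_{F_1}$. We get a path $\Phi_r:F\to F\otimes U_0$, for $\frac12\le r\le1$, with
$$\Phi_{1/2}(a)=a\otimes1\ \ (a\in F),\qquad\Phi_1(F)\subset F_1\otimes U_0,\qquad\Phi_r(a)=a\otimes1\ \ (a\in F_1).$$
Together these define $\Phi:F\to R\otimes U$.

Let $a\in F_0$. On the first half of the interval, $\Phi(a)$ is constantly $a\otimes1\in F_0\otimes U_0$. On the second half it lies in $F\otimes U_0$, and it ends in $F_1\otimes U_0$. So $\Phi(a)\in R\otimes U_0$. The case $a\in F_1$ is symmetric. ∎

Homotopic maps agree on $K_0$. So by (F2), for every ideal $L\subset F$, every $\sigma\in T(F)$, and all $r,t$,
$$\begin{aligned}\Phi_r^{-1}(L\otimes U)&=L,&\qquad\gamma_t^{-1}(L)&=\gamma_0^{-1}(L),\\ (\sigma\otimes\mathrm{tr})\circ\Phi_r&=\sigma,&\sigma\circ\gamma_t&=\sigma\circ\gamma_0.\end{aligned}\tag{2}$$

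The algebra $R\otimes Y$ consists of the functions $[0,1]\to R\otimes U$ whose value at the endpoint $i$ lies in $R\otimes U_i$. Since $\gamma_i(F_i)=F_i$, Lemma 4 shows that
$$\boxed{\ \Psi(f)(t)=\Phi\big(\gamma_t(f(t))\big)\ }\tag{3}$$
defines a homomorphism $\Psi:R\to R\otimes Y\subset R\otimes\mathcal Z$. In effect, $\Psi$ moves the interval variable from $R$ into $\mathcal Z$.

As a function on the square, $\Psi(f)$ is $(r,t)\mapsto\Phi_r(\gamma_t(f(t)))$. Taking $r=\frac12$ shows that $\Psi$ is injective. An increasing approximate unit of $R$ is sent, at each point of the square, to an approximate unit of $F\otimes U$. By Dini's theorem, $\Psi$ is therefore non-degenerate.

For $\sigma\in T(F)$, let $\overline\sigma\in T(R)$ be the restriction of the trace $\sigma\otimes\mu$ on $F\otimes C[0,1]$:
$$\overline\sigma(f)=\int\sigma(f(t))\,d\mu(t)\qquad(f\ge0).$$
For $s\in S$, let $\sigma_s\in T(F)$ be the trace that induces $g\mapsto\hat g(s)$ on $G$.

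**Proposition 5.**

(a) *Identify $K_0(R\otimes\mathcal Z)$ with $K_0(R)=H$ through $f\mapsto f\otimes1$. Then $\Psi_*$ is multiplication by $x$.*

(b) *The only ideals $J\subset R$ with $J=\Psi^{-1}(J\otimes\mathcal Z)$ are $0$ and $R$.*

(c) *The map $s\mapsto\overline{\sigma_s}$ is an affine bijection from $S_\beta$ onto*
$$\{\tau\in T(R):(\tau\otimes\mathrm{tr})\circ\Psi=e^{-\beta}\tau,\ \tau(p)=1\}.$$

*Proof.* (a) By the Künneth theorem, $f\mapsto f\otimes1$ also identifies $K_0(R)$ with $K_0(R\otimes Y)$. Evaluation at the centre of the square then induces the inclusion of $H$ in $K_0(F\otimes U)=G$. This evaluation sends $\Psi(f)$ to $\gamma_{1/2}(f(\frac12))\otimes1$, and $\gamma_{1/2}$ induces $x$.

(b) Put $L=\Phi^{-1}(J\otimes U)$ and $L'=\gamma_0^{-1}(L)$. Passing to $R/J$ shows that an element $g\in R\otimes Y$ lies in $J\otimes\mathcal Z$ exactly when $g(t)\in J\otimes U$ for all $t$. By (2) and (3),
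$$J=\Psi^{-1}(J\otimes\mathcal Z)=\{f\in R:f(t)\in L'\text{ for all }t\}.$$
Thus $J\otimes U$ consists of the functions in $R\otimes U$ with all values in $L'\otimes U$. By (2) again,
$$L=\bigcap_r\Phi_r^{-1}(L'\otimes U)=L'.$$
So $\gamma_0(L)=L$. By Lemma 3(b), $L$ is $0$ or $F$, and hence $J$ is $0$ or $R$.

(c) For $\tau\in T(R)$, put $\tau'=(\tau\otimes\mathrm{tr})\circ\Phi\in T(F)$. By (2) and (3), for $\sigma\in T(F)$ and $f\in R_+$,
$$(\overline\sigma)'=\int(\sigma\otimes\mathrm{tr})\circ\Phi_r\,d\mu(r)=\sigma,$$
$$(\tau\otimes\mathrm{tr})(\Psi(f))=\int\tau'\big(\gamma_t(f(t))\big)\,d\mu(t)=\overline{\tau'\circ\gamma_0}\,(f).$$
The first identity shows that $\sigma\mapsto\overline\sigma$ is injective. The second shows that every solution of $(\tau\otimes\mathrm{tr})\circ\Psi=e^{-\beta}\tau$ has the form $\overline\sigma$. Together they show that $\overline\sigma$ is a solution if and only if $\sigma\circ\gamma_0=e^{-\beta}\sigma$. Finally, $\overline\sigma(p)$ is the value of $\sigma$ on the class $1\in G$. Now apply (F2) and Lemma 3(c). ∎

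## 5. Proof of the theorem

Put $D=R\otimes\mathcal Z\otimes\mathcal Z\otimes\cdots=R\otimes\mathcal Z^{\otimes\infty}$, and regard $R$ as a subalgebra of $D$. Define an injective, non-degenerate endomorphism of $D$ by
$$\Theta(f\otimes y_1\otimes y_2\otimes\cdots)=\Psi(f)\otimes y_1\otimes y_2\otimes\cdots.$$
Here $\Psi(f)$ occupies $R$ and the first copy of $\mathcal Z$, so each $y_n$ moves one place to the right.

Let $A$ be the limit of $D\xrightarrow{\Theta}D\xrightarrow{\Theta}\cdots$, and identify $D$ with the first term. Applying $\Theta$ at every stage gives an automorphism $\alpha$ of $A$ with
$$\alpha|_D=\Theta,\qquad A=\overline{\textstyle\bigcup_{m\ge0}\alpha^{-m}(D)}.$$
Put $C=A\rtimes_\alpha\mathbb Z$ and $B=pCp$. Let $u$, $E$ and the $2\pi$-periodic flow $\theta$ on $B$ be as in (F5).

### Step 1. Averaging onto the expectation

*For $c\in C$ and $\varepsilon>0$ there are finitely many multipliers $z_j$ of $C$, commuting with $p$, such that*
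$$\sum_jz_j^*z_j=\sum_jz_jz_j^*=1,\qquad\Big\|\sum_jz_jcz_j^*-E(c)\Big\|<\varepsilon.$$

Fix $l$. Let $(e_{ab})$ and $(e'_{ab})$ be matrix units for unital copies of $M_{2^l}\subset U_0$ and $M_{3^l}\subset U_1$. Let $y_j\in Y\subset\mathcal Z$ run through the functions
$$t\mapsto\sqrt{2^{-l}(1-t)}\;e_{ab}\qquad\text{and}\qquad t\mapsto\sqrt{3^{-l}t}\;e'_{ab}.$$
Then $\sum y_j^*y_j=\sum y_jy_j^*=1$. Since $\sum e_{ab}\otimes e_{ba}$ and $\sum e'_{ab}\otimes e'_{ba}$ are unitaries,
$$\Big\|\sum_jy_j\otimes y_j^*\Big\|\le2^{-l}+3^{-l}.\tag{4}$$

For $y\in\mathcal Z$, let $y^{(n)}$ be the multiplier of $D$ given by $y$ in the $n$th copy of $\mathcal Z$. Since $\Theta$ is non-degenerate, $y^{(n)}$ is a multiplier of $C$, and $uy^{(n)}u^*=y^{(n+1)}$.

Both $E$ and the averaging maps are contractive, so it suffices to treat a dense set of $c$. We may therefore assume that $u^mcu^{-m}$ is a finite sum $\sum_ka_ku^k$, with all $a_k\in R\otimes\mathcal Z^{\otimes(n-1)}$ for some $n>m\ge0$. The multipliers $y_j^{(n)}$ commute with every $a_k$ and with $u^mpu^{-m}=\Theta^m(p)$. Moreover,
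$$\sum_jy_j^{(n)}a_ku^ky_j^{(n)*}=\begin{cases}a_k\big(\sum_jy_j^{(n)}y_j^{(n+k)*}\big)u^k,&k>0,\\[2pt] a_0,&k=0,\\[2pt] a_ku^k\sum_jy_j^{(n+|k|)}y_j^{(n)*},&k<0.\end{cases}$$
By (4), each term with $k\ne0$ has norm at most $(2^{-l}+3^{-l})\|a_k\|$. So $z_j=u^{-m}y_j^{(n)}u^m$ works for large $l$.

### Step 2. $C$ is simple

Let $I\ne0$ be an ideal of $C$. By Step 1, $E(I)\subset I$. Since $E$ is faithful, $I\cap A\neq0$. Hence $I$ meets some $\alpha^{-m}(D)$ non-trivially, and conjugating by $u^m$ gives $I\cap D\neq0$.

By (F3), $I\cap D=J\otimes\mathcal Z^{\otimes\infty}$ for a non-zero ideal $J$ of $R$. For $f\in R$,
$$f\in J\iff ufu^*\in I\iff\Psi(f)\in J\otimes\mathcal Z.$$
Proposition 5(b) gives $J=R$. So $I$ contains every $\alpha^{-m}(D)$, and $I=C$. In particular, $p$ is full in $C$.

### Step 3. The KMS bundle of $\theta$ is $(S,\pi)$

By (F3), restriction to $D$ identifies the traces $\rho$ on $A$ satisfying $\rho\circ\alpha=e^{-\beta}\rho$ with the traces $\rho_0$ on $D$ satisfying $\rho_0\circ\Theta=e^{-\beta}\rho_0$. The inverse is given by $\rho=e^{m\beta}\rho_0\circ\alpha^m$ on $\alpha^{-m}(D)$.

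Every trace on $D$ is $\tau\otimes\mathrm{tr}$, where $\tau$ is its restriction to $R$. So the condition on $\rho_0$ says precisely that $(\tau\otimes\mathrm{tr})\circ\Psi=e^{-\beta}\tau$. By Proposition 5(c) and (F5), we obtain for each $\beta$ an affine bijection $s\mapsto\omega_s$ from $S_\beta$ onto the $\beta$-KMS states of $\theta$. It satisfies $\omega_s=\omega_s\circ E$ and
$$\omega_s(\alpha^{-m}(d))=e^{m\pi(s)}\,(\overline{\sigma_s}\otimes\mathrm{tr})(d)\qquad\text{for }d\in qDq,\ q=\Theta^m(p).$$

These elements $\alpha^{-m}(d)$ are dense in $pAp$. To prove that $s\mapsto\omega_s$ is continuous on $S$, it therefore suffices to show that $(\overline{\sigma_s}\otimes\mathrm{tr})(d)$ is continuous in $s$.

View $D$ inside $F\otimes M$, where $M=C[0,1]\otimes\mathcal Z^{\otimes\infty}$. Then $\overline{\sigma_s}\otimes\mathrm{tr}$ is the restriction of $\sigma_s\otimes\nu$, where $\nu=\mu\otimes\mathrm{tr}$. Since $F$ has an approximate unit of projections, there are a projection $e\in F$ and an element $v\in F\otimes M$ with $v^*v=q$ and $vv^*\le e\otimes1$. Hence
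$$(\overline{\sigma_s}\otimes\mathrm{tr})(d)=\sigma_s(b),\qquad b=(\mathrm{id}\otimes\nu)(vdv^*)\in eFe.$$
On a projection of class $g$, the trace $\sigma_s$ takes the value $\hat g(s)$, which is continuous in $s$. The element $b$ is a norm limit of linear combinations of projections in $eFe$. The norm $\sigma_s(e)$ of $\sigma_s|_{eFe}$ is locally bounded in $s$. So $\sigma_s(b)$ is continuous.

Thus $s\mapsto(\omega_s,\pi(s))$ is a continuous, fibrewise affine bijection from $S$ onto the KMS bundle. It is proper because $\pi$ is proper. Its target is metrizable, so it is closed, and hence a homeomorphism.

### Step 4. $B\otimes\mathcal Z\cong\mathcal Z$

The algebra $B$ is unital, separable and simple. It is nuclear and satisfies the UCT, because these properties pass from $R$ to $D$, $A$, $C$ and the full corner $B$.

Let $\omega$ be a tracial state of $B$, and let $b\in B$. For $z_j$ as in Step 1 we have $pz_j\in B$, so $\omega(\sum z_jbz_j^*)=\omega(b)$. Hence $\omega=\omega\circ E$. Thus every tracial state is $\theta$-invariant, that is, a $0$-KMS state. Since $S_0$ is a point, Step 3 shows that $B$ has exactly one tracial state.

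We have $K_1(D)=0$ and $K_0(D)=H$. By Proposition 5(a), $\Theta_*$ is the automorphism $x$ of $H$. Therefore $K_1(A)=0$, $K_0(A)=H$ and $\alpha_*=x$. The Pimsner–Voiculescu sequence and Lemma 3(a) give
$$K_0(B)\cong K_0(C)\cong H/(1-x)H\cong\mathbb Z,\qquad K_1(B)\cong\ker(1-x)=0,$$
with $[1_B]=[p]$ corresponding to $1$.

So $B\otimes\mathcal Z$ has all the properties that characterize $\mathcal Z$ in (F4).

### Step 5. Conclusion

Let $X$ be as in the theorem; this includes $X=\mathcal Z$. By Step 4,
$$X\cong\mathcal Z\otimes X\cong B\otimes\mathcal Z\otimes X\cong B\otimes X.$$
Give $B\otimes X$ the $2\pi$-periodic flow $\theta\otimes\mathrm{id}$. If $\omega$ is a $\beta$-KMS state of $\theta$, then $\omega\otimes\mathrm{tr}$ is a $\beta$-KMS state of this flow.

Conversely, let $\psi$ be a $\beta$-KMS state of $\theta\otimes\mathrm{id}$. The subalgebra $1\otimes X$ is fixed by the flow, so it lies in the centralizer of $\psi$. For $b\in B_+$, the positive functional $a\mapsto\psi(b\otimes a)$ on $X$ is therefore tracial, and so equals $\psi(b\otimes1)\,\mathrm{tr}$. Hence $\psi=\omega\otimes\mathrm{tr}$, where $\omega=\psi|_B$ is a $\beta$-KMS state of $\theta$.

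The mutually inverse maps $\omega\mapsto\omega\otimes\mathrm{tr}$ and $\psi\mapsto\psi|_B$ are affine and weak\* continuous. By Step 3, the KMS bundle of $\theta\otimes\mathrm{id}$ is isomorphic to $(S,\pi)$. ∎
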